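\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\hT}{\widehat{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathbf{E}}

\title{HOMOGENEOUS SPECTRUM, DISJOINT CONVOLUTIONS,\\
AND MIXING: A SHORT PROOF}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Answering a question of Rokhlin, Ryzhikov found automorphisms $T$, some of
them mixing, for which $T\times T$ has homogeneous spectrum of
multiplicity~2 and the spectral measure satisfies $\sigma*\sigma\perp\sigma$.
We derive these results from one property of the spectral measure: almost
everywhere, $(1-z)(1-w)$ is a function of $zw$. In the mixing case this
property comes from a single Ces\`aro mean. The same computation handles
symmetric powers of all orders.
\end{abstract}

\section{Introduction}

Consider an ergodic automorphism $T$ of a nonatomic Lebesgue space $(X,\mu)$
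of finite measure, and the operator $\hT f=f\circ T$ on $L_2(\mu)$. We write
$H$ for the subspace of functions with zero mean and $\sigma$ for a measure
of maximal spectral type of $\hT|H$. By ergodicity $\sigma(\{1\})=0$. The
maximal spectral type on all of $L_2(\mu)$ is that of
$$\rho=\delta_1+\sigma .$$
The symbol $\M$ stands for the set of spectral multiplicities on the
orthocomplement of the constants, and $T\odot T$ for the factor of
$T\times T$ given by the symmetric functions.

Rokhlin asked whether an ergodic automorphism can have homogeneous spectrum
of finite multiplicity greater than one. Ageev \cite{A99} and Ryzhikov
\cite{R99} found examples of the form $T\times T$, as Katok had conjectured;
see the survey \cite{D}. In \cite{R99} the properties
$\M_{T\times T}=\{2\}$ and $\sigma*\sigma\perp\sigma$ are deduced from
certain weak limits of powers of $\hT$, and are then realized by a mixing
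staircase construction. We prove these results, Theorems 2.1, 3.1 and 4.1 of
\cite{R99}, under their original numbers (\S\S\,2--4). In \S\,5 we prove the
higher order statement announced there as Theorem 5.2 and established later
in \cite{R07}, \cite{A08}.

The main simplification is in the mixing case. The proof in \cite{R99}
approximates $T$ by non-mixing staircases whose symmetric squares are first
shown to have simple spectrum. This takes infinitely many weak limits for
each of them, a four-term identity for tensor squares of averages, a descent
from long shifts to short ones, and approximation by cyclic subspaces. A
later proof \cite{R24}, which gives explicit examples, combines the same
identity with quantitative second moment estimates.

From \cite{R99} we keep the idea of passing to a limit of non-mixing
staircases, and the use of Adams' mixing theorem \cite{Ad}. None of the other
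steps just listed is needed. Each of our approximating staircases has an
eventually constant cutting parameter and supplies one weak limit. We prove
nothing about its multiplicities, and we use no rate of convergence. The
spectrum of the limit automorphism is then read off from the fact that
$(1-z^q)(1-w^q)$ has Ces\`aro limit $1$ when $z,w,zw\ne1$.

We shall use the following standard observation (compare \cite{KL} and
\cite[Lemma 2.2]{DR}). Let $\nu$ be a finite measure on the unit circle, and
let $z^{k_i}\to\varphi$ weakly in $L_2(\nu)$. Testing against products
$f_1(z_1)\cdots f_d(z_d)$ shows that
$(z_1\cdots z_d)^{k_i}\to\varphi(z_1)\cdots\varphi(z_d)$ weakly in
$L_2(\nu^{\otimes d})$. The weak limit of a sequence lies in its closed
linear span. Applying this in $\bigoplus_{d\le D}L_2(\nu^{\otimes d})$, we
get, for any $D$ and $\varepsilon>0$, a trigonometric polynomial $G$ with
\begin{equation}\label{span}
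\int\bigl|G(z_1\cdots z_d)-\varphi(z_1)\cdots\varphi(z_d)\bigr|^2\,
d\nu^{\otimes d}<\varepsilon,\qquad d=1,\dots,D.
\end{equation}
In particular, $\varphi(z)\varphi(w)$ agrees $\nu\otimes\nu$-a.e.\ with a
Borel function of $zw$.

\section{The case of the limit $aI+(1-a)\hT$}

\noindent{\bf Theorem 2.1.} {\it Assume that $T$ is ergodic, $0<a<1$, and
$\hT^{k_i}\to aI+(1-a)\hT$ weakly along some sequence $k_i$. Then
\begin{itemize}
\item[$(1)$] $\sigma*\sigma\perp\sigma$;
\item[$(2)$] if the spectrum of $T$ is simple, then $\M_{T\odot T}=\{1\}$
and $\M_{T\times T}=\{2\}$.
\end{itemize}}

We begin with a criterion that will also serve in \S\S\,3 and 4.

\medskip
\noindent{\bf Lemma 2.2.} {\it Both conclusions of Theorem 2.1 hold for any
ergodic $T$ admitting a Borel function $F$ such that
\begin{equation}\tag{$*$}
(1-z)(1-w)=F(zw)\qquad\mbox{for $\rho\otimes\rho$-a.e.\ }(z,w).
\end{equation}}

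Proof. Since $\rho$ has an atom at $1$, we may put $w=1$ in $(*)$. Thus
$F=0$ $\sigma$-a.e., and $F(1)=0$. The left side of $(*)$ is nonzero
$\sigma\otimes\sigma$-a.e., so $F\ne0$ $\sigma*\sigma$-a.e. Hence
$\sigma*\sigma\perp\sigma$.

If $\lambda$ is an eigenvalue of $\hT$, then so is $\bar\lambda$, and $(*)$
gives $|1-\lambda|^2=F(1)=0$. Hence $\sigma$ is continuous.

Now let the spectrum be simple, so that $\hT\otimes\hT$ is multiplication by
$t=zw$ on $L_2(\rho\otimes\rho)$. By $(*)$, the numbers $z,w$ are the two
roots of
$$\zeta^2-(1+t-F(t))\,\zeta+t .$$
Thus the symmetric functions are exactly the functions of $t$. On them the
operator is multiplication by the variable in $L_2(\rho*\rho)$, so
$\M_{T\odot T}=\{1\}$.

Multiplication by ${\rm sign}(\arg z-\arg w)$ commutes with the operator. It
maps the antisymmetric functions unitarily onto the symmetric functions
vanishing on the diagonal. As $\sigma$ is continuous, the only mass on the
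diagonal is the atom $(1,1)$, which corresponds to the constants on
$X\times X$. So on the orthocomplement of the constants we have two copies of
one operator with simple spectrum. \hfill$\square$

\medskip
Proof of Theorem 2.1. Put $b=1-a$. Restricting the weak convergence to a
cyclic subspace of maximal spectral type gives $z^{k_i}\to a+bz$ weakly in
$L_2(\rho)$. By \eqref{span}, $(a+bz)(a+bw)$ is a function of $zw$. Since
$a+b=1$, we have
\begin{equation}\label{id}
ab\,(1-z)(1-w)=a+b\,zw-(a+bz)(a+bw),
\end{equation}
and $(*)$ follows. \hfill$\square$

\medskip
\noindent{\bf Remark.} Recovering symmetric polynomials from affine weak
limits is a known device \cite[Lemma 2.2]{DR}, and the gain over it in this
section is modest. It comes from keeping the atom at $1$: the one relation
$(*)$ then gives disjointness and weak mixing along with the multiplicities.

\section{The case of the limit $(1-a)(I-a\hT)^{-1}$}

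\noindent{\bf Theorem 3.1.} {\it Assume that $T$ is ergodic, $0<a<1$, and
$\hT^{k_i}\to(1-a)\sum_{j\ge0}a^j\hT^j$ weakly along some sequence $k_i$.
Then both conclusions of Theorem 2.1 hold.}

\medskip
Proof. Here the limit function is $\varphi(z)=(1-a)/(1-az)$. By
\eqref{span}, $\varphi(z)\varphi(w)$ is a function of $zw$, and hence so is
its reciprocal. We have $1/\varphi(z)=\alpha+\beta z$ with $\alpha+\beta=1$
and $\alpha\beta\ne0$. Identity \eqref{id}, with $\alpha,\beta$ in place of
$a,b$, gives $(*)$. \hfill$\square$

\section{The case of a mixing staircase}

A {\it staircase} with parameters $r_n\ge2$ is built as follows. The first
tower is a single interval $B=B_1$. The $n$th tower, with base $B_n$ and
height $h_n$, is cut into $r_n$ columns of equal width. These receive
$0,1,\dots,r_n-1$ new levels (spacers) on top, and are stacked in this order
to form the next tower. The map $T$ moves each level to the one above it.

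We only consider sequences with $r_n\le n+1$, and we normalize by $\mu(B)=1$.
Then $\mu(B_n)=(r_1\cdots r_{n-1})^{-1}\le2^{1-n}$ and $h_n\ge2^{n-1}$. The
spacers of stage $n$ have measure at most $n2^{-n}$, so $\mu$ is finite.
Rescaling $\mu$ to a probability does not affect the spectrum.

Adams proved in \cite{Ad} that {\it a staircase of finite measure is mixing
whenever $r_n\to\infty$ and $r_n^2/h_n\to0$}. For our sequences the second
condition is automatic.

\medskip
\noindent{\bf Theorem 4.1.} {\it Some mixing staircase $T$ satisfies
$$\M_{T\odot T}=\{1\},\qquad \M_{T\times T}=\{2\},\qquad
\sigma*\sigma\perp\sigma .$$}

To each staircase we attach the spectral measure $\nu$ of the indicator
$\chi_B$. It is a probability measure with
$$\int z^k\,d\nu=c(k):=\mu(B\cap T^{-k}B).$$
We need two facts of a kind familiar for rank one constructions. One count
proves both.

\medskip
\noindent{\bf Lemma 4.2.} {\it
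{\rm(a)} In the weak-$*$ topology, $\nu$ depends continuously on the sequence
$(r_n)$, the sequences carrying the product topology.

{\rm(b)} If $r_n=q+1$ for all large $n$, then, weakly in $L_2(\nu)$,
$$z^{-h_n}\to\varphi_q(z):=\frac{1+z+\dots+z^{q-1}}{q+1-z^q}.$$}

Proof. Let $\E$ denote the mean over $x\in B_n$. For such $x$ put
$$c_n(x,k)=\mu(B_n)\cdot\#\{0\le l<h_n:\ T^lx\in B,\ T^{l+k}x\in B\}.$$
Since $B$ is a union of levels of the $n$th tower, $\E\,c_n(x,k)=c(k)$. The
indices $l$ with $0\le l+k<h_n$ contribute to $c_n(x,k)$ an amount
$\gamma_n(k)$ which is independent of $x$ and is determined by
$r_1,\dots,r_{n-1}$. At most $|k|$ indices remain. Therefore
\begin{equation}\label{count}
c_n(x,k)\ \mbox{ and }\ c(k)\ \mbox{ both lie in }\
\bigl[\gamma_n(k),\ \gamma_n(k)+2^{1-n}|k|\bigr].
\end{equation}
So each Fourier coefficient $c(k)$ is continuous in $(r_n)$, which is (a).

For (b), let $x'=T^{h_n+s}x$ be the first return of $x$ to $B_n$. Here
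$s=s(x)$ is the number of spacers met on the way. Take $n$ so large that all
cuts from stage $n$ on are into $q+1$ columns. If $x$ falls in the last
column at stages $n,\dots,n+j-1$, and then in the column with $i<q$ spacers,
we have $s=jq+i$. This event has probability $(q+1)^{-j-1}$. Thus the law of
$s$ does not depend on $n$, its mean is finite, and $\E\,z^s=\varphi_q(z)$.

For $0\le l<h_n$ the points $T^lx$ and $T^lx'$ lie in the same level. Hence
$c_n(x,h_n+k)=c_n(x',k-s)$. Applying \eqref{count} to the right side and
averaging over $x$, we get
$$\bigl|c(h_n+k)-\E\,c(k-s)\bigr|\le2^{1-n}\,\E|k-s|\to0 .$$
This says that
$\int z^kz^{h_n}\,d\nu\to\int z^k\,\overline{\varphi_q}\,d\nu$ for every
$k$. Trigonometric polynomials are dense in $L_2(\nu)$, so (b) follows by
conjugation. \hfill$\square$

\medskip
Proof of Theorem 4.1. {\it Choice of the staircase.} We take a sequence of
the form
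$$(r_n)=(2,\dots,2,\ 3,\dots,3,\ 4,\dots,4,\ \dots)$$
and choose its nonempty runs one after another. Let $q\ge1$, and suppose that
the runs of the values less than $q+1$ are fixed. Continue them provisionally
by the constant $q+1$. For this staircase, Lemma 4.2(b) and \eqref{span} give
a trigonometric polynomial $G_q$ such that
\begin{equation}\label{G}
\int\bigl|G_q(z_1\cdots z_d)-\varphi_q(z_1)\cdots\varphi_q(z_d)\bigr|^2\,
d\nu^{\otimes d}<2^{-q},\qquad d=1,\dots,q.
\end{equation}
The integrands are continuous. By Lemma 4.2(a), these finitely many strict
inequalities hold, with the same $G_q$, for every staircase that shares a
long enough initial segment with the provisional one. We fix a run of $q+1$
that is long enough for this, and pass to the next $q$.

The resulting staircase $T$ satisfies \eqref{G} for all $q$. It has
$r_n\le n+1$ and $r_n\to\infty$, so it is mixing by Adams' theorem. In
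particular, $\sigma$ is continuous.

The vector $\chi_B$ is cyclic. Indeed, $\chi_B=P_n(\hT)\chi_{B_n}$ for a
trigonometric polynomial $P_n$ with $P_n(1)>0$. Having finitely many zeros,
$P_n$ is nonzero $\rho$-a.e. So $\chi_B$ and $\chi_{B_n}$ generate the same
cyclic subspace, which therefore contains the indicators of all levels of all
towers. Thus $T$ has simple spectrum, and $\nu$ is equivalent to $\rho$.

\smallskip
{\it Verification of $(*)$.} Fix $d$, multiply \eqref{G} by $q^{2d}$, and sum
over $q\ge d$. The sum is finite, so the difference under the integral sign
is $o(q^{-d})$ almost everywhere. Also
$q\varphi_q(z)=(1-z^q)/(1-z)+o(1)$ for each $z\ne1$. Hence, as $q\to\infty$,
\begin{equation}\label{main}
q^d\,G_q(z_1\cdots z_d)=\prod_{i=1}^d\frac{1-z_i^{\,q}}{1-z_i}+o(1)
\qquad\sigma^{\otimes d}\mbox{-a.e.}
\end{equation}

If $t\ne1$ and the sequence $q^2G_q(t)$ is bounded and has a nonzero
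Ces\`aro limit, let $F(t)$ be the reciprocal of that limit. Otherwise put
$F(t)=0$. This is a Borel function.

For $\sigma\otimes\sigma$-a.e.\ $(z,w)$, none of $z,w,zw$ equals $1$, so
$1-z^q-w^q+(zw)^q$ has Ces\`aro limit $1$. Then \eqref{main} with $d=2$ gives
$F(zw)=(1-z)(1-w)$. For $\sigma$-a.e.\ $z$, formula \eqref{main} with $d=1$
shows that $qG_q(z)\not\to0$. So $q^2G_q(z)$ is unbounded and $F(z)=0$.
Together with $F(1)=0$, this covers the pairs with $z=1$ or $w=1$. Thus $(*)$
holds, and Lemma 2.2 completes the proof. \hfill$\square$

\medskip
\noindent{\bf Remark.} As in \cite{R99}, this is an existence proof: it gives
no formula for the lengths of the runs. For explicit parameters with
$\M_{T\odot T}=\{1\}$ see \cite{R24}, and see \cite{VR} for the case of
infinite measure.

\section{On symmetric powers of higher order}

Formula \eqref{main} holds for every $d$, so no new construction is required.

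\medskip
\noindent{\bf Theorem 5.1.} {\it For the mixing staircase $T$ of \S\,4 and
every $n\ge1$,
\begin{itemize}
\item[$(1)$] $\M_{T^{\odot n}}=\{1\}$;
\item[$(2)$] $\M_{T^{\times n}}=\{n,\ n(n-1),\ \dots,\ n!\}$;
\item[$(3)$] $\sigma^{*n}\perp\sigma^{*m}$ whenever $m>n$.
\end{itemize}}

Proof. Since $\sigma$ is continuous, Fubini's theorem shows that
$\sigma^{\otimes d}$-a.e.\ tuple $(z_1,\dots,z_d)$ is multiplicatively
independent. Take such a tuple satisfying \eqref{main}. Put $t=z_1\cdots z_d$
and $z_S=\prod_{i\in S}z_i$ for $S\subset\{1,\dots,d\}$. The numbers $z_S$
are distinct, and
$$q^dG_q(t)=C\sum_S(-1)^{|S|}z_S^{\,q}+o(1),\qquad
C=\prod_i(1-z_i)^{-1}\ne0 .$$
So, for $|\lambda|=1$, the Ces\`aro limit of $\lambda^{-q}q^dG_q(t)$ is
nonzero exactly when $\lambda$ is one of the $z_S$.

In particular, $\sigma^{*d}$ is concentrated on the set
$$\Bigl\{t:\ 0<\limsup_{q\to\infty}q^d|G_q(t)|<\infty\Bigr\}.$$
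These sets are disjoint for different $d$, which proves assertion (3).

Moreover, $t$ determines the set $\Lambda=\{z_S:S\ne\emptyset\}$. By
independence, $z_1,\dots,z_d$ are exactly those elements of $\Lambda$ which
are not products of two elements of $\Lambda$. Thus the product map is
injective on a Borel subset of full measure in
$$\Delta=\{\arg z_1<\dots<\arg z_d\}.$$
An injective Borel map of standard Borel spaces is a Borel isomorphism onto
its image (the Lusin--Souslin theorem). Hence multiplication by $t$ on
$L_2(\Delta,\sigma^{\otimes d})$ has simple spectrum, of type $\sigma^{*d}$.

Up to a null set, the torus is the disjoint union of the $d!$ permuted copies
of $\Delta$. Therefore $\hT^{\otimes d}$ has multiplicity $1$ on
$H^{\odot d}$ and $d!$ on $H^{\otimes d}$, with spectral type $\sigma^{*d}$
in both cases. Apart from the constants, $L_2(\mu)^{\odot n}$ consists of one
copy of each $H^{\odot d}$, and $L_2(\mu)^{\otimes n}$ consists of
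$\binom nd$ copies of each $H^{\otimes d}$, $1\le d\le n$. Since the types
$\sigma^{*d}$ are pairwise disjoint, assertions (1) and (2) follow.
\hfill$\square$

\medskip
\noindent{\bf Remark.} The final count of multiplicities is standard; compare
\cite[Lemma 1.1]{DR}. The separation of convolution powers by weak limits is
familiar from Stepin's work on $\kappa$-mixing \cite{S}. Here the order of
decay of $G_q$ plays that role.

\end{document}
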